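\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Homeo}{Homeo}

\begin{document}

\title[The alternative on regular curves]{A short proof of the alternative for minimal group actions on regular curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shi, Xu and Ye proved that a minimal action of a countable group on a totally regular curve is conjugate to an action by isometries of the circle or has a quasi-Schottky subgroup. We give a short elementary proof, valid for all groups and all regular curves. It rests on the fact that a minimal action can move any finite set off any nowhere dense set. Applied to arcs, this shows at once that the action is proximal unless the curve is a circle. As a by-product, every minimal action on a regular curve other than the circle is extremely proximal.
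\end{abstract}

\maketitle

\section{Introduction}

A group containing $\mathbb Z*\mathbb Z$ is not amenable. The converse, known as von Neumann's problem, is false in general \cite{Ol}. For linear groups it follows from the Tits alternative.

\begin{thm}[\cite{Tits}]
Every finitely generated linear group that is not virtually solvable contains $\mathbb Z*\mathbb Z$.
\end{thm}

This statement fails for groups of circle homeomorphisms. Ghys conjectured a dynamical substitute, which Margulis proved. Other proofs can be found in \cite{Ghys, Glasner}.

\begin{thm}[\cite{Margulis}]
A group of homeomorphisms of $\mathbb S^1$ that preserves no probability measure contains $\mathbb Z*\mathbb Z$.
\end{thm}

Similar results are known for dendrites; see for instance \cite{DM}. Shi, Xu and Ye \cite[Theorem 1.3]{SXY} proved the following theorem for countable $G$ and totally regular $X$. Our aim is to give a simple proof of their result. The proof needs neither restriction.

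\begin{thm}\label{main}
Let $\phi:G\to\Homeo(X)$ be a minimal action of a group on a regular curve. Then one of the following holds.
\begin{enumerate}
\item The action is topologically conjugate to an action by isometries of $\mathbb S^1$. In particular, $\phi(G)$ has an abelian subgroup of index at most $2$.
\item The action has a quasi-Schottky subgroup. In particular, $G$ contains $\mathbb Z*\mathbb Z$.
\end{enumerate}
\end{thm}

The proof in \cite{SXY} adapts that of Margulis. Theorems of Whyburn supply a point of finite order. This point identifies the circle in the equicontinuous case, through a theorem of Ayres, and yields contractible neighborhoods in the sensitive case. A substitute for Lebesgue measure is then built from a Whitney map, shown to be finite by the Eilenberg--Harrold theorem, and pushed to a measure of finite support. Finally, an escaping lemma based on the Auslander--Ellis theorem moves this support off a countable exceptional set.

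The closest later work is that of Shi, Wang and Yu \cite{SWY}, who treat countable groups on all regular curves. For a minimal action with an invariant probability measure they obtain conclusion (1) \cite[Lemma 4.3]{SWY}. They use the tameness of the action \cite{GM}, the structure theorem for tame minimal systems, two results on the fibers of the maximal equicontinuous factor, and the classification of homogeneous Suslinian continua. When there is no invariant measure they obtain a free subgroup \cite[Section 7]{SWY}, using an irreducible affine system and the escaping lemma of \cite{SXY}. So a free subgroup alternative on regular curves is already known. They also report an extension of \cite{SXY} to non-minimal actions in a manuscript of Xu, which we have not seen.

The proof below uses none of these tools. We do not begin by asking whether the action is equicontinuous or preserves a measure. We ask whether some arc of $X$ has an interior point. If so, minimality makes $X$ a circle. If not, the next lemma moves any arc off a finite set that cuts $X$ into small pieces, and so makes the arc small.

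\begin{lem}[Escaping lemma for nowhere dense sets]\label{escape-intro}
Let a group $G$ act minimally on a compact metric space $X$. If $F\subset X$ is finite and $C\subset X$ is nowhere dense, then $gF\cap C=\emptyset$ for some $g\in G$.
\end{lem}

For finite $C$ this is the consequence of Neumann's covering lemma \cite{Neumann} that Margulis used. The general case can also be derived from the well-known semi-openness of factor maps between minimal systems; we prove it by a short induction. Our main contribution is its application to arcs. Away from the circle, this gives more than Theorem \ref{main}.

\begin{thm}\label{extreme}
Let a group $G$ act minimally on a regular curve $X$ that is not homeomorphic to $\mathbb S^1$. Then the action is extremely proximal: every proper closed subset of $X$ can be moved into every nonempty open subset.
\end{thm}

The other ideas in the proof have appeared before. The argument on the circle is classical \cite{Margulis, Ghys, Glasner}. Collapsing a finite set until no proximal pair remains is the device of \cite[Lemma 6.3]{SXY}. Moving finite boundaries toward one finite set to obtain ping-pong inclusions occurs in \cite[Section 7]{SWY}. Playing ping-pong around disjoint translates of finite sets goes back to \cite{Margulis}. All these steps are proved here in full.

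\medskip
{\bf Note.} From continuum theory we quote only that regular curves are locally connected and arcwise connected. We also use the classification of compact $1$-manifolds and, for equicontinuous actions on the circle only, the Arzel\`a--Ascoli theorem and Haar measure.

\medskip
Section 2 fixes the terminology. Section 3 proves the escaping lemma. Section 4 finds an open set of pairwise proximal points whenever conclusion (1) fails. Section 5 builds a quasi-Schottky subgroup from such a set and completes the proofs of Theorems \ref{main} and \ref{extreme}.

\section{Preliminaries}

\subsection{Regular curves}
A {\it continuum} is a nonempty compact connected metric space. A {\it regular curve} is a continuum with more than one point that has a base of open sets with finite boundaries. It is {\it totally regular} if the base can be chosen so that these boundaries avoid any prescribed countable set. An {\it arc} is a space homeomorphic to $[0,1]$. We need two textbook facts.

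\begin{thm}[{\cite[\S 51]{Kura}, \cite[Theorem 8.23]{Nadler}}]\label{peano}
Every regular curve is locally connected, and any two distinct points of it lie on an arc in the curve.
\end{thm}

\begin{thm}[see \cite{Gale}]\label{manifold}
A continuum covered by open sets homeomorphic to $\mathbb R$ is homeomorphic to $\mathbb S^1$.
\end{thm}

Let $(X,d)$ be a regular curve. For each $n\ge1$, cover $X$ by finitely many open sets of diameter less than $1/n$ with finite boundaries. Fix a nonempty finite set $F_n$ containing all these boundaries. A connected set that meets an open set and misses its boundary lies inside that open set. Hence
\begin{equation}\label{cut}
\text{every connected subset of $X\setminus F_n$ has diameter less than $1/n$.}
\end{equation}
This property persists if we pass to a subsequence of $(F_n)$ and renumber it.

We write $2^X$ for the space of nonempty closed subsets of $X$ with the Hausdorff metric $d_H$. Limits of sets are taken in $2^X$.

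\subsection{Minimality and proximality}
An {\it action} of a group $G$ on a nonempty compact metric space $X$ is a homomorphism $\phi:G\to\Homeo(X)$. We abbreviate $\phi(g)(x)$ to $gx$. The action is {\it minimal} if all orbits are dense. In that case the translates of any nonempty open set cover $X$, and so finitely many of them do.

Two points $x,y$ are {\it proximal} if $\inf_{g\in G}d(gx,gy)=0$. We call a subset of $X$ {\it proximal} if every two of its points are proximal. Translates of proximal sets are proximal.

\subsection{Quasi-Schottky groups}
As in \cite{SXY}, a subgroup $\langle h_1,h_2\rangle$ of $G$ is {\it quasi-Schottky} if there are pairwise disjoint nonempty open sets $U_1,V_1,U_2,V_2,W$ whose union $Y$ satisfies
\begin{equation}\label{schottky}
h_i(Y\setminus V_i)\subset U_i
\quad\text{and}\quad
h_i^{-1}(Y\setminus U_i)\subset V_i
\qquad(i=1,2).
\end{equation}
By induction on length, a reduced word with leftmost letter $h_i$ maps $W$ into $U_i$, and one with leftmost letter $h_i^{-1}$ maps $W$ into $V_i$. So no nonempty reduced word is trivial, and $\langle h_1,h_2\rangle\cong\mathbb Z*\mathbb Z$.

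\section{An escaping lemma for nowhere dense sets}

\begin{proof}[Proof of Lemma \ref{escape-intro}]
We use induction on $|F|$, for all nowhere dense sets $C$ at once. The case $F=\emptyset$ is trivial, so let $x\in F$. Finitely many translates of $X\setminus\overline C$ cover $X$. Thus there is a finite set $S\subset G$ such that each point of $X$ is sent outside $C$ by some element of $S$.

The set $\bigcup_{s\in S}s^{-1}C$ is nowhere dense. By induction, it misses $g(F\setminus\{x\})$ for some $g\in G$. This means that $sg(F\setminus\{x\})\cap C=\emptyset$ for every $s\in S$. Choose $s\in S$ with $sgx\notin C$. Then $sgF\cap C=\emptyset$.
\end{proof}

\begin{cor}\label{translates}
Let $G$ act minimally on a regular curve $X$, let $A\subset X$ be finite, and let $k\geq2$. Then there are an open set $U\supset A$ and elements $t_1=e,t_2,\dots,t_k$ of $G$ such that $t_1\overline U,\dots,t_k\overline U$ are pairwise disjoint.
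\end{cor}

\begin{proof}
Since $X$ has no isolated points, its finite subsets are nowhere dense. By Lemma \ref{escape-intro} we can choose $t_2,\dots,t_k$ in turn so that $t_iA$ misses $t_1A\cup\dots\cup t_{i-1}A$. Take open sets $O_i\supset t_iA$ with pairwise disjoint closures, and put $U=\bigcap_i t_i^{-1}O_i$.
\end{proof}

\section{Existence of proximal open sets}

The following proposition is the key step.

\begin{prop}\label{noncircle}
Let $G$ act minimally on a regular curve $X$ that is not homeomorphic to $\mathbb S^1$. Then every two points of $X$ are proximal.
\end{prop}

\begin{proof}
By Theorem \ref{peano}, two distinct points lie on an arc $J$. If $J$ had nonempty interior in $X$, it would contain an open subset of $X$ homeomorphic to $\mathbb R$. The translates of this subset would cover $X$, and $X$ would be a circle by Theorem \ref{manifold}. So $J$ is nowhere dense.

By Lemma \ref{escape-intro}, there are $g_n\in G$ with $g_nF_n\cap J=\emptyset$. The connected set $g_n^{-1}J$ misses $F_n$, so $\diam(g_n^{-1}J)<1/n$ by \eqref{cut}.
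\end{proof}

For the circle we recall the classical argument.

\begin{prop}\label{circle}
An action $\phi$ of $G$ on $\mathbb S^1$ either is topologically conjugate to an action by isometries or has a nonempty proximal open set.
\end{prop}

\begin{proof}
Write $\mathbb S^1=\mathbb R/\mathbb Z$, with its usual metric and Lebesgue measure $\lambda$.

Suppose that $\phi(G)$ is not equicontinuous. Then there are $c>0$, arcs $I_n$ and elements $g_n\in G$ with $\lambda(I_n)\to0$ and $\lambda(g_nI_n)\geq c$. Along a subsequence, the midpoints of the arcs $g_nI_n$ converge to a point $z$. The open interval $O$ of length $c/2$ centered at $z$ then lies in $g_nI_n$ for large $n$. So $\diam(g_n^{-1}O)\to0$, and $O$ is proximal.

Suppose that $\phi(G)$ is equicontinuous. By the Arzel\`a--Ascoli theorem, its closure $H$ in $\Homeo(\mathbb S^1)$ is a compact group. Put $\mu(E)=\int_H\lambda(hE)\,dh$, where $dh$ is normalized Haar measure. Then $\mu$ is an invariant probability measure with full support and no atoms. Hence $x\mapsto\mu([0,x])$ defines a homeomorphism of $\mathbb R/\mathbb Z$ carrying $\mu$ to $\lambda$. It conjugates $\phi$ to an action that preserves the lengths of arcs, that is, to an action by isometries.
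\end{proof}

\section{Existence of quasi-Schottky subgroups}

\begin{prop}\label{flip}
Let $G$ act minimally on a regular curve $X$, and suppose that $X$ is covered by $N$ proximal sets, where $N$ is finite. Then there is a set $A\subset X$ with $1\le|A|\le N$ such that, for every open set $U\supset A$, some $f\in G$ satisfies $f(X\setminus U)\subset U$.
\end{prop}

\begin{proof}
We first find $A$. In the closure of $\{gF_n:g\in G\}$ in $2^X$, choose a set $E_n$ of least cardinality. It is finite. Suppose that two distinct points $x,y\in E_n$ were proximal, say $d(s_jx,s_jy)\to0$ with $s_j\in G$. Along a subsequence, $s_jz$ converges for every $z\in E_n$. Then $s_jE_n$ converges to a set with fewer points in the same orbit closure, a contradiction. So each proximal set contains at most one point of $E_n$, and $|E_n|\le N$.

Choose $g_n\in G$ with $d_H(g_nF_n,E_n)<1/n$. Since $X^N$ is compact, we may pass to a subsequence along which $E_n$ converges to a set $A$ with $1\le|A|\le N$. Then
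\begin{equation}\label{limit}
g_nF_n\longrightarrow A.
\end{equation}

Now let $U\supset A$ be open and put $K=X\setminus U$. By local connectedness and compactness, $K$ is covered by finitely many continua $K_1,\dots,K_m$ that miss $A$. By \eqref{limit}, each $K_j$ misses $g_nF_n$ for large $n$, and then $\diam(g_n^{-1}K_j)<1/n$ by \eqref{cut}. Along a further subsequence, each $g_n^{-1}K_j$ therefore converges to a single point $b_j$.

Corollary \ref{translates} with $k=2$ gives an open set $V\supset\{b_1,\dots,b_m\}$ and $h\in G$ with $hV\cap V=\emptyset$. Fix $n$ with $g_n^{-1}K\subset V$, and put $f=g_nhg_n^{-1}$. Then
\[
fK\cap K\subset g_nhV\cap g_nV=\emptyset,
\]
that is, $f(X\setminus U)\subset U$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Propositions \ref{noncircle} and \ref{circle}, one of two cases occurs.

\medskip
{\bf Case 1.} The action is conjugate to an action by isometries of $\mathbb S^1$. The elements of $\phi(G)$ that correspond to rotations form an abelian subgroup of index at most $2$, so (1) holds.

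\medskip
{\bf Case 2.} There is a nonempty proximal open set. Finitely many of its translates cover $X$, so Proposition \ref{flip} provides a finite set $A$. By Corollary \ref{translates}, there are an open set $U\supset A$ and $t_1,\dots,t_4\in G$ such that the four sets $t_i\overline U$ are pairwise disjoint. Since $X$ is connected, the open set $W=X\setminus\bigcup_i t_i\overline U$ is nonempty. Take $f\in G$ with $f(X\setminus U)\subset U$, and define
\[
U_i=t_iU,\qquad V_i=t_{i+2}U,\qquad h_i=t_i\,f\,t_{i+2}^{-1}\qquad(i=1,2).
\]
Then $h_i(X\setminus V_i)=t_if(X\setminus U)\subset U_i$. Taking complements and applying $h_i^{-1}$ gives $h_i^{-1}(X\setminus U_i)\subset V_i$. These inclusions imply \eqref{schottky}. So $\langle h_1,h_2\rangle$ is quasi-Schottky, and (2) holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{extreme}]
By Proposition \ref{noncircle}, we may take $N=1$ in Proposition \ref{flip}, so that $A=\{a\}$. Let $K\subsetneq X$ be closed and let $O\subset X$ be nonempty and open. By minimality, there are $s,t\in G$ with $sa\in O$ and $ta\notin K$. Then $U=s^{-1}O\setminus t^{-1}K$ is an open neighborhood of $a$. Take $f\in G$ with $f(X\setminus U)\subset U$. Since $t^{-1}K\subset X\setminus U$, we get $sft^{-1}K\subset sU\subset O$.
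\end{proof}

\end{document}
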